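\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\lra}{\longrightarrow}

\title[Twisted cohomology of $\Aut(F_n)$]{The stable twisted cohomology of
automorphisms of free groups by sliding edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the calculation of the stable cohomology of
$\Aut(F_n)$ and $\Out(F_n)$ with coefficients in the tensor, exterior and
symmetric powers of $H=H_1(F_n;\bQ)$. We deduce it from homology stability and
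the case of constant coefficients, with no appeal to spaces of labelled graphs
or to functor homology. Sliding edges around an extra loop trades a tensor
factor for a marked point. This bounds the cohomology by the Bell numbers, and
explicit classes attain the bound.
\end{abstract}
\maketitle

\section{A question regarding stable cohomology}

With constant rational coefficients, the stable homology of automorphism groups
of free groups is trivial. To state this in the form we need, let
$\Gamma_{n,s}$ be the group of homotopy equivalences of a connected graph of
rank $n\geq 2$ fixing $s$ marked points, up to homotopy fixing these points.
Thus $\Gamma_{n,0}=\Out(F_n)$ and $\Gamma_{n,1}=\Aut(F_n)$, and forgetting $k$
marked points is a surjection with kernel $F_n^k$. Hatcher and Vogtmann
\cite{HV} showed that $H_i(\Gamma_{n,s})$ depends on neither $n$ nor $s$ once
$n\geq 2i+4$, and Galatius \cite{Ga} identified it with the stable homology of
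the symmetric groups. Together these give the following.

\begin{thm}[Galatius, Hatcher--Vogtmann]\label{thm:const}
If $i>0$ and $n\geq 2i+4$ then $H_i(\Gamma_{n,s};\bQ)=0$.
\end{thm}

Coefficients built from $H=H_1(F_n;\bQ)$ behave differently. Satoh \cite{Sa}
found a non-zero class in $H^1(\Aut(F_n);H)$, and Kawazumi \cite{Ka1,Ka2} found
an infinite family of stably independent classes in $H^*(\Aut(F_n);\wedge^*H)$.
Randal-Williams \cite{RW10} then calculated the stable cohomology of
$\Aut(F_n)$ and $\Out(F_n)$ with coefficients in $\wedge^qH$ and $\Sym^qH$. He
assumed two conjectures: homology stability for graphs equipped with a map to a
background space, and the collapse of certain spectral sequences.

We know of two unconditional proofs, both of which treat $H^{\otimes q}$. That
of Randal-Williams \cite{RW18} carries Galatius' scanning argument over to
graphs with a background space, proves stability for these, establishes the
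collapse, and extracts the answer by Schur--Weyl duality. The other combines
Djament's comparison of stable homology with functor homology \cite{Dj} and
Vespa's calculation of Ext groups of functors on free groups \cite{Ve}.

In this note we show that the calculation follows quickly from the
\emph{statement} of Theorem \ref{thm:const}. We prove that in degrees
$2*\leq n-q-3$ the cohomology with coefficients in $H^{\otimes q}$ is
concentrated in degree $q$. There it has a basis indexed by the partitions of
$\{1,\dots,q\}$ for $\Aut(F_n)$, and by those without singletons for
$\Out(F_n)$ (Theorem \ref{thm:main}). The main result of \cite{RW10} follows,
in a larger range and without its conjectures (Corollary \ref{cor:main}).
Besides Theorem \ref{thm:const} we quote the contractibility of Outer space,
the formal properties of the transfer, and twisted homology stability, which
says nothing about the value of the stable groups. The new step is Proposition
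\ref{prop:key}; the rest is a dimension count.

\section{Homology stability with tensor coefficients}

The following was conjectured in \cite{RW10}, up to a small change of range. It
is the stability theorem of \cite{RWW} for split coefficient systems, applied
to one of degree $a+b$; see also \cite[Theorem 3.2]{RW18}. We write $H^*$ for
the dual of $H$.

\begin{thm}[Randal-Williams--Wahl]\label{thm:stab}
The stabilisation map from $H_i(\Aut(F_n);H^{\otimes a}\otimes(H^*)^{\otimes
b})$ to the corresponding group for $n+1$ is an isomorphism for
$2i\leq n-a-b-3$.
\end{thm}

It is convenient to replace $\Gamma_{n,s}$ by the equivalent groupoid of all
finite connected graphs $G$ of rank $n$ with a set $\partial G$ of $s$ numbered
marked points. For $s\geq 1$ define a $\Gamma_{n,s}$-module by
$$E_s(G)=H^1(G,\partial G;\bQ),$$
where a homotopy equivalence $\phi$ acts by $(\phi^*)^{-1}$. Thus $E_1=H^*$. We
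write objects of $\Gamma_{n,s+1}$ as $(G,x)$, with $x$ the last marked point
and $\partial G$ the set of the others, and we regard $E_s$ as a
$\Gamma_{n,s+1}$-module by forgetting $x$. The triple
$(G,\partial G\cup x,\partial G)$ gives an exact sequence of
$\Gamma_{n,s+1}$-modules
\begin{equation}\label{eq:triple}
0\lra\bQ\lra E_{s+1}\lra E_s\lra 0.
\end{equation}

Let $G^+$ be the result of attaching a loop $t$ to $G$ at $x$. Collapsing $t$
gives an inclusion $E_s(G)\subset E_s(G^+)=E_s(G)\oplus\bQ t^*$, where $t^*$ is
the class of the cochain dual to $t$. We obtain maps
$$\sigma\colon H_i(\Gamma_{n,s+1};E_s^{\otimes q})\lra
H_i(\Gamma_{n+1,s+1};E_s^{\otimes q}).$$

\begin{lem}\label{lem:stab}
For fixed $i$, $q$ and $s\geq1$, the map $\sigma$ is an isomorphism for all
large $n$.
\end{lem}
\begin{proof}
The module $E_s$ is an extension of $H^*$ by the trivial module $\bQ^{s-1}$,
compatibly with attaching $t$. By the five lemma we may therefore replace
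$E_s^{\otimes q}$ by $(H^*)^{\otimes b}$ with $b\leq q$. Forgetting all marked
points but $x$ gives an extension $F_n^s\to\Gamma_{n,s+1}\to\Aut(F_n)$. The
$E^2$-page of its spectral sequence is a sum of groups
$H_p(\Aut(F_n);H^{\otimes a}\otimes(H^*)^{\otimes b})$ with $a\leq s$, to which
Theorem \ref{thm:stab} applies.
\end{proof}

\section{Graphs with a marked point}

Fix $s\geq 1$. Let $\cG=\cG_{n,s}$ be the category of those graphs
$G\in\Gamma_{n,s}$ in which the marked points are univalent vertices and all
other vertices, called \emph{inner}, have valence at least $3$. A morphism
collapses a forest disjoint from $\partial G$ and then applies an isomorphism.
The spine of Outer space with $s$ leaves is contractible \cite{CV,Ha}, which
means that $\cG\to\Gamma_{n,s}$ is an equivalence on classifying spaces.

Let $\cG^\bullet$ be the category of pairs $(G,x)$, where $G\in\cG$ and $x$ is
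an inner vertex or the midpoint of an edge. We treat $x$ as a vertex in either
case, and take as morphisms the collapses, as above, which preserve $x$.
Attaching a leaf at $x$ identifies $\cG^\bullet$ with $\cG_{n,s+1}$, so
$\cG^\bullet\to\Gamma_{n,s+1}$ is also an equivalence on classifying spaces.

Write $S=S(G,x)$ for the set of half-edges at $x$, oriented away from $x$, and
put
$$L(G,x)=\bZ^S,\qquad N(G,x)=\bQ^S,\qquad
\omega(G,x)=\bQ^S/\text{constants}.$$
These are covariant functors on $\cG^\bullet$, as follows. Let
$c\colon(G,x)\to(G',x')$ be a morphism and let $T=c^{-1}(x')$, a tree. A
half-edge $a'$ at $x'$ is a half-edge of $G$ leaving $T$. We let $(c_*f)(a')$
be the value of $f$ on the direction in which one sets out from $x$ in order to
reach $a'$ through $T$.

For $f\in N(G,x)$ let $[f]\in E_s(G)$ be the class of the cochain
$\sum_{a\in S}f(a)a^*$, where $a^*$ is dual to the oriented edge beginning with
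$a$. If $f$ is constant this is a coboundary. Given $c$, let $\tilde f$ be the
function on vertices which equals $f(a)$ on the component of $T\setminus x$
entered by $a$, and is zero elsewhere. Subtracting $\delta\tilde f$ from the
cochain of $f$ gives the pullback of the cochain of $c_*f$. Hence
$f\mapsto[f]$ defines a natural transformation $\omega\to E_s$.

The next lemma is the usual duality between the cohomology of a graph and its
homology with coefficients in the local cohomology groups, carried out in
families.

\begin{lem}\label{lem:duality}
For any $\bQ[\Gamma_{n,s}]$-module $M$, the composition
$$H_i(\cG^\bullet;\omega\otimes M)\lra H_i(\Gamma_{n,s+1};E_s\otimes M)\lra
H_i(\Gamma_{n,s};E_s\otimes M)$$
is an isomorphism.
\end{lem}
\begin{proof}
Let $\cX(G)$ be the category whose objects are the edges and inner vertices of
$G$, with one non-identity morphism $e\to v$ for each half-edge of $e$ at $v$.
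Giving a morphism $(G,x)\to(G',x')$ in $\cG^\bullet$ amounts to giving
$c\colon G\to G'$ in $\cG$ and a morphism $c(x)\to x'$ in $\cX(G')$. The latter
is not an identity just when $x$ is a midpoint and exactly one half of its edge
is collapsed. So $\cG^\bullet$ is the Grothendieck construction of $\cX$, and
there is a spectral sequence
$$H_p(\cG;H_j(\cX(-);\omega)\otimes M)\Longrightarrow
H_{p+j}(\cG^\bullet;\omega\otimes M).$$
It suffices to show that $H_*(\cX(G);\omega)$ is $E_s(G)$, in degree zero, by
way of $f\mapsto[f]$.

The line $\omega(e)$ is spanned by either orientation of $e$, the two being
negatives of each other, so $\bigoplus_e\omega(e)=C^1(G,\partial G)$. The
morphism $e\to v$ given by a half-edge $a$ sends the orientation of $a$ to the
indicator function of $a$. The normalised chain complex of $\cX(G)$ is
therefore
$$\bigoplus_v N(G,v)\lra\bigoplus_v\omega(G,v)\oplus C^1(G,\partial G),$$
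where $v$ runs over the inner vertices, the first component is the quotient
map, and the second is $f\mapsto-\sum_af(a)a^*$. The first component is onto
with kernel $C^0(G,\partial G)$, and on this kernel the second is the
coboundary. So the complex is quasi-isomorphic to its subcomplex
$C^0(G,\partial G)\to C^1(G,\partial G)$. This map is injective, as
$\partial G\neq\emptyset$, and has cokernel $E_s(G)$.
\end{proof}

\section{Sliding edges around a loop}

We can now remove a tensor factor, at the cost of one marked point and one
degree.

\begin{prop}\label{prop:key}
For fixed $i,q\geq0$ and $s\geq1$, and all large $n$, there is an injection
$$H_i(\Gamma_{n,s};E_s^{\otimes(q+1)})\lra
H_{i-1}(\Gamma_{n,s+1};E_s^{\otimes q}).$$
\end{prop}

The proof needs a piece of algebra. Let $L$ be a functor from a small category
$\cC$ to finitely generated free abelian groups, and put $N=L\otimes\bQ$. The
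category $\cC\ltimes L$ has the objects of $\cC$, and its morphisms $X\to Y$
are pairs $(f,c)$ with $c\colon X\to Y$ and $f\in L(Y)$, composed by
$(f,c)(f',c')=(f+c_*f',cc')$. It acts on $W=N\oplus\bQ$ by
$(f,c)(v,\lambda)=(c_*v+\lambda f,\lambda)$.

\begin{lem}\label{lem:weight}
For any functor $M$ from $\cC$ to rational vector spaces, the map
$H_*(\cC;N\otimes M)\to H_*(\cC\ltimes L;W\otimes M)$ induced by the inclusions
is zero.
\end{lem}
\begin{proof}
Doubling $f$ and $v$, while fixing $c$, $\lambda$ and $M$, induces an
endomorphism $\psi$ of the target, which acts as $2$ on the image of the map.
We show that $\psi-2$ is invertible. By the spectral sequence
$$H_p(\cC;H_j(L;W)\otimes M)\Longrightarrow H_{p+j}(\cC\ltimes L;W\otimes M)$$
it is enough to check this on the group homology $H_j(L;W)$. The extension
$N\to W\to\bQ$ gives a long exact sequence
$$\cdots\lra\wedge^jN\otimes N\lra H_j(L;W)\lra\wedge^jN\lra
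\wedge^{j-1}N\otimes N\lra\cdots,$$
in which $\psi$ acts on $\wedge^jN$ as $2^j$ and on $\wedge^jN\otimes N$ as
$2^{j+1}$. The eigenvalue $2$ occurs only on $\wedge^1N$ and
$\wedge^0N\otimes N$. These cancel, because the connecting map between them is
the identity up to sign.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $f\in L(G,x)$ let $\phi_f\colon G^+\to G^+$ be the map which replaces each
half-edge $a\in S$ by $t^{f(a)}a$ and is the identity elsewhere. It fixes the
marked points and $\phi_f\phi_g\simeq\phi_{f+g}$, so it is a morphism of
$\Gamma_{n+1,s+1}$. (These are Whitehead automorphisms and their products.)

Let $c\colon(G,x)\to(G',x')$ be a morphism, and extend it to
$c^+\colon G^+\to G'^+$. We claim that
\begin{equation}\label{eq:slide}
c^+\phi_f\simeq\phi_{c_*f}\,c^+
\end{equation}
relative to the marked points. The left-hand side sends every vertex $w$ of the
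tree $T=c^{-1}(x')$ to $x'$. Deform it by dragging the image of $w$ around
$t^{-\tilde f(w)}$. This moves no marked point, and prefixes $t^{\tilde f(w)}$
to the image of each half-edge at $w$. The two halves of any edge of $T$ now
carry the same prefix, so that edge is sent to a contractible loop. A half-edge
$a'$ leaving $T$ carries the prefix $t^{(c_*f)(a')}$. This proves
\eqref{eq:slide}, and so $(f,c)\mapsto\phi_fc^+$ is a functor
$\cG^\bullet\ltimes L\to\Gamma_{n+1,s+1}$.

The map $\phi_f^*$ fixes $E_s(G)\subset E_s(G^+)$ pointwise and sends $t^*$ to
$t^*+[f]$. Hence $(v,\lambda)\mapsto[v]-\lambda t^*$ is a map of
$(\cG^\bullet\ltimes L)$-modules $W\to E_s(G^+)$, and so is the inclusion of
$M=E_s(G)^{\otimes q}$, with $L$ acting trivially, into $E_s(G^+)^{\otimes q}$.
We obtain a commutative square
$$
\begin{array}{ccc}
H_i(\cG^\bullet;N\otimes M)&\lra&H_i(\cG^\bullet\ltimes L;W\otimes M)\\[3pt]
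\big\downarrow&&\big\downarrow\\[3pt]
H_i(\Gamma_{n,s+1};E_s^{\otimes(q+1)})&\overset{\sigma}\lra&
H_i(\Gamma_{n+1,s+1};E_s^{\otimes(q+1)}).
\end{array}
$$
The top map is zero by Lemma \ref{lem:weight}, and $\sigma$ is injective for
large $n$ by Lemma \ref{lem:stab}. So the left-hand map is zero. By Lemma
\ref{lem:duality}, so is the first map in the exact sequence
$$H_i(\cG^\bullet;N\otimes M)\lra H_i(\cG^\bullet;\omega\otimes M)\lra
H_{i-1}(\cG^\bullet;M)$$
associated to $\bQ\to N\to\omega$. The second map is therefore injective. Its
source is $H_i(\Gamma_{n,s};E_s\otimes M)$, by Lemma \ref{lem:duality} again,
and its target is $H_{i-1}(\Gamma_{n,s+1};M)$.
\end{proof}

This argument was suggested by the classical fact that the handle element of a
commutative Frobenius algebra annihilates its K\"ahler differentials, together
with Barkan and Steinebrunner's description of graphs as the universal
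operations on such algebras (recalled in \cite{BZ}). Neither is used above.
Separating terms by the eigenvalues of a scalar, as in Lemma \ref{lem:weight},
is a standard device, and it also underlies the collapse in \cite{RW18}.

\section{Rational calculations}

Let $B_q$ be the number of partitions of the set $\{1,\dots,q\}$. Sorting
partitions by the part containing the last element gives
$B_{q+1}=\sum_j\binom qjB_{q-j}$.

\begin{thm}\label{thm:main}
In degrees $2i\leq n-q-3$ the groups $H^i(\Aut(F_n);H^{\otimes q})$ and
$H^i(\Out(F_n);H^{\otimes q})$ vanish unless $i=q$. For $i=q$, after twisting
the action of $\Sigma_q$ by the sign, the first is the permutation module on
the partitions of $\{1,\dots,q\}$, and the second is the permutation module on
the partitions with no part of size $1$.
\end{thm}

This is \cite[Theorems A(ii) and B(ii)]{RW18}, where the last assertion is
proved for $n\geq4q+3$ rather than $n\geq3q+3$. We begin with an upper bound.

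\begin{lem}\label{lem:upper}
For fixed $i,q\geq0$ and $s\geq1$, and all large $n$, the group
$H_i(\Gamma_{n,s};E_s^{\otimes q})$ is zero if $i\neq q$ and has dimension at
most $B_q$ if $i=q$.
\end{lem}
\begin{proof}
We use induction on $q$, for all $i$ and $s$ at once. The case $q=0$ is Theorem
\ref{thm:const}. By \eqref{eq:triple}, the $q$th tensor power of the complex
$\bQ\to E_{s+1}$ is a resolution of $E_s^{\otimes q}$, whose $j$th term is a
sum of $\binom qj$ copies of $E_{s+1}^{\otimes(q-j)}$. Combining this with
Proposition \ref{prop:key} gives
$$\dim H_i(\Gamma_{n,s};E_s^{\otimes(q+1)})\leq\sum_{j=0}^q\binom qj
\dim H_{i-1-j}(\Gamma_{n,s+1};E_{s+1}^{\otimes(q-j)}).$$
By induction the sum is zero unless $i=q+1$, when it is at most $B_{q+1}$.
\end{proof}

The duals of the modules $E_s$, and this resolution, appear in work of Lindell
\cite{Li}, who takes Theorem \ref{thm:main} as known and uses them to pass to
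mixed tensors.

To attain the bound we use the Becker--Gottlieb transfer \cite{BG},
\cite[Chapter 15]{MS}. For a fibration $p\colon Y\to B$ with homotopy finite
fibre $F$ and a local system of algebras $\Lambda$ on $B$, this is an
$H^*(B;\Lambda)$-linear map $\trf_p\colon H^*(Y;p^*\Lambda)\to H^*(B;\Lambda)$
with $\trf_p(1)=\chi(F)$. It is natural in $\Lambda$ and under pullback, and is
additive for fibrewise unions. In particular, as $\chi(S^1)=0$, attaching a
trivial circle bundle to $Y$ along a section $a$ changes the transfer by
$-a^*$.

We take $\Lambda=\wedge^*(H^{\oplus q})$, which takes care of all signs. The
product of the $q$ copies of $H$ is a summand $H^{\otimes q}\subset\Lambda$, on
which permuting the copies gives the sign-twisted action of $\Sigma_q$. For
$v\in H^1(-;H)$ let $v_j\in H^1(-;\Lambda)$ be its image in the $j$th copy, and
let $v_J=\prod_{j\in J}v_j$ for $J\subset\{1,\dots,q\}$. Every class we form
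has equal cohomological and exterior degrees, so they all commute.

Given two sections $a,b$ of a family of connected graphs, the homology classes
of paths from $a$ to $b$ form an $H$-torsor. Its class $k(a,b)\in H^1(-;H)$
satisfies $k(a,b)+k(b,c)=k(a,c)$. The fibre product of
$\pi\colon B\Aut(F_n)\to B\Out(F_n)$ with itself is $B\Gamma_{n,2}$. Write
$p_1,p_2$ for its projections, and $k=k(x_1,x_2)$ for the class given by the
two marked points. For a partition $P$ of $\{1,\dots,q\}$ define
$$\bar h_J=\trf_{p_1}(k_J),\qquad
\bar h_P=\prod_{J\in P}\bar h_J\in H^q(\Aut(F_n);H^{\otimes q}).$$
The group $\Sigma_q$ permutes the $\bar h_P$ as it permutes partitions. These
are versions of Kawazumi's classes \cite{Ka1}. The next lemma adapts his proof
of their independence \cite{Ka2}, with tori of graphs (cp.\ \cite{CHKV}) in
place of pure braid groups; see also \cite{KV}.

\begin{lem}\label{lem:lower}
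For $n\geq2q$ the classes $\bar h_P$ are linearly independent.
\end{lem}
\begin{proof}
Given $P$, we build a family of pointed graphs over the torus with coordinates
$\theta_1,\dots,\theta_q$. For each part $J=\{j_1<\dots<j_r\}$ form a chain of
circles $C_{j_1},\dots,C_{j_r},C_J$. Attach the origin of the first to the
basepoint, and the origin of the circle following $C_j$ to the point
$\theta_j\in C_j$. Attach further circles at the basepoint to make the rank
$n$.

Over the torus $H$ is trivial, with a basis given by the circles. Say that $j$
\emph{precedes} a circle $C$ if $C_j$ comes strictly before $C$ in one of the
chains. Along the basepoint section $k$ is zero, and along the section $a_C$
where $C$ is attached it is $\sum_{j\text{ precedes }C}d\theta_j\otimes[C_j]$.
By additivity $\bar h_I$ pulls back to $-\sum_Ca_C^*k_I$, for any non-empty
$I$.

Now apply the algebra map $\Lambda\to\wedge^*\bQ^q$ which, on the $j$th copy of
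$H$, sends $[C_j]$ to $e_j$ and all other circles to zero. Then $\bar h_I$
becomes $-m_I\prod_{j\in I}(d\theta_j\otimes e_j)$, where $m_I$ is the number
of circles preceded by every element of $I$. This number is non-zero exactly
when $I$ lies in a part of $P$. So $\bar h_Q$ has non-zero image exactly when
$Q$ refines $P$. The matrix of these evaluations is thus triangular with
non-zero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $H^i(\Aut(F_n);H^{\otimes q})$ is dual to
$H_i(\Gamma_{n,1};E_1^{\otimes q})$. By Theorem \ref{thm:stab}, the bounds of
Lemma \ref{lem:upper} hold for it whenever $2i\leq n-q-3$. When $i=q$ we have
$n\geq2q$, so the $B_q$ classes $\bar h_P$ form a basis by Lemma
\ref{lem:lower}. This proves the theorem for $\Aut(F_n)$.

As $\trf_\pi\pi^*=1-n$, the map $\pi^*$ is injective and $\trf_\pi$ is
surjective. This gives the vanishing for $\Out(F_n)$, and it remains to treat
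$i=q$. Put
$$u=\tfrac1{n-1}\trf_{p_1}(k)\in H^1(\Aut(F_n);H),\qquad
\kappa_J=\trf_\pi(u_J),\qquad\kappa_Q=\prod_{J\in Q}\kappa_J.$$
On $B\Gamma_{n,3}$ we have $k(x_1,x_2)=k(x_1,x_3)-k(x_2,x_3)$. Applying the
transfer of the map which forgets $x_3$ gives $k=p_2^*u-p_1^*u$, and hence
$$\bar h_J=\sum_{I\subset J}(-1)^{|J\setminus I|}\,
u_{J\setminus I}\cdot\pi^*\kappa_I.$$
Here $\kappa_\emptyset=1-n$, and taking $J=\{j\}$ shows that
$\kappa_{\{j\}}=0$. So $H^q(\Aut(F_n);H^{\otimes q})$ is spanned by the classes
$u_I\cdot\pi^*\kappa_Q$, where $Q$ is a partition of the complement of $I$
without singletons. There are $B_q$ of these, so they form a basis.

Taking $I=\emptyset$, we see that the classes $\kappa_Q$, for $Q$ a partition
of $\{1,\dots,q\}$ without singletons, are independent. They span
$H^q(\Out(F_n);H^{\otimes q})$, because $\trf_\pi$ is onto and sends
$u_I\cdot\pi^*\kappa_Q$ to $\kappa_I\kappa_Q$. Finally, $\Sigma_q$ permutes
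them as it permutes partitions.
\end{proof}

\section{Integral calculations}

The low degree integral groups found conditionally in \cite{RW10} need only one
further input. Write $H_\bZ=H_1(F_n;\bZ)$. Satoh \cite[Theorem 1]{Sa} proved
that for $n\geq4$
$$H_1(\Aut(F_n);H_\bZ^*)=\bZ,\qquad H_1(\Out(F_n);H_\bZ^*)=\bZ/(n-1).$$
For both groups $H_0(-;H_\bZ^*)$ is zero, and by Theorem \ref{thm:main} the
group $H_2(-;H_\bZ^*)$ is torsion for $n\geq8$. The universal coefficient
theorem now gives the following.

\begin{prop}
We have
\begin{align*}
H^1(\Aut(F_n);H_\bZ)&=\bZ,&H^1(\Out(F_n);H_\bZ)&=0&&\text{for }n\geq4,\\
H^2(\Aut(F_n);H_\bZ)&=0,&H^2(\Out(F_n);H_\bZ)&=\bZ/(n-1)&&\text{for }n\geq8.
\end{align*}
\end{prop}

\section{Exterior and symmetric powers}

For the sign-twisted action of $\Sigma_q$ on $H^{\otimes q}$, the invariants
are $\wedge^qH$ and the sign-isotypic part is $\Sym^qH$. The invariants of a
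permutation module have a basis indexed by the orbits, and the orbits of set
partitions are the partitions of the integer $q$. If $q\geq2$ then every set
partition is fixed by a transposition, either of two elements in one part or of
two singletons. So in that case the permutation modules of Theorem
\ref{thm:main} contain no copy of the sign representation. As
$\Sym^1H=\wedge^1H$, we arrive at the calculation of \cite{RW10}.

\begin{cor}\label{cor:main}
Let $\rho(q)$ be the number of partitions of $q$, and $\bar\rho(q)$ the number
of those with no part equal to $1$. In degrees $2i\leq n-q-3$ we have
$$H^i(\Aut(F_n);\wedge^qH)=
\begin{cases}\bQ^{\rho(q)}&i=q\\0&i\neq q,\end{cases}
\qquad
H^i(\Out(F_n);\wedge^qH)=
\begin{cases}\bQ^{\bar\rho(q)}&i=q\\0&i\neq q,\end{cases}$$
and, for $q\geq1$,
$$H^i(\Aut(F_n);\Sym^qH)=
\begin{cases}\bQ&i=q=1\\0&\text{otherwise},\end{cases}
\qquad
H^i(\Out(F_n);\Sym^qH)=0.$$
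\end{cor}

\end{document}
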